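\documentclass[12pt,letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Var}{Var}

\title[Moment Santal\'o inequalities for many bodies]{Sharp moment Santal\'o inequalities for many convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52A40; Secondary 52A20.}
\keywords{Blaschke--Santal\'o inequality, Ball's inequality, polarity of many bodies, symmetrization, equality case}

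\begin{document}

\begin{abstract}
Kalantzopoulos and Saroglou conjectured an extension of Ball's moment inequality to $k$ origin-symmetric convex bodies, with one statement for each degree $2\le j\le k$. We disprove it in every dimension $n\ge2$ whenever $j\ge3$ and either $j$ is odd or $k\le j+1$. For $j=k\ge3$ we find the correct statement: the sharp inequality holds for moments of order at most $k-2$, and no finite bound holds for any larger order. All equality cases are determined. For $j=2$ we confirm the conjecture for sufficiently many bodies.
\end{abstract}
\maketitle

\section{Introduction}

The Blaschke--Santal\'o inequality is a basic affine inequality of convex geometry. Write $V$ for volume and $B_p^n$ for the unit ball of $\ell_p^n$. If $K\subset\R^n$ is an origin-symmetric convex body with polar body $K^\circ$, then
\begin{equation}\label{eq:santalo}
 V(K)V(K^\circ)\le V(B_2^n)^2,
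\end{equation}
and ellipsoids are the only extremal bodies; see \cite{MP,Schneider}.

In 1986, Ball \cite{Ball} proposed the stronger moment inequality
\begin{equation}\label{eq:ball}
 \int_K\int_{K^\circ}\langle x,y\rangle^2\dd y\dd x
 \le\int_{B_2^n}\int_{B_2^n}\langle x,y\rangle^2\dd y\dd x
\end{equation}
and verified it for unconditional bodies. B\"or\"oczky, Patsalos and Saroglou \cite{BPS} recently proved it for all origin-symmetric bodies.

Kolesnikov and Werner \cite{KW} began the study of \eqref{eq:santalo} for more than two sets or functions. Kalantzopoulos and Saroglou \cite{KS} then introduced a family of polarity conditions. Let $x(l)$ denote the $l$th coordinate of $x\in\R^n$. For $2\le j\le k$, set
\[
 \cE_j(x_1,\ldots,x_k)=\binom kj^{-1}
 \sum_{\substack{I\subset\{1,\ldots,k\}\\ |I|=j}}\ \sum_{l=1}^n\ \prod_{i\in I}x_i(l).
\]
We call a tuple $(K_1,\ldots,K_k)$ of origin-symmetric convex bodies \emph{$j$-polar} if $\cE_j\le1$ on $K_1\times\cdots\times K_k$. By H\"older's inequality, $(B_j^n,\ldots,B_j^n)$ is $j$-polar. For $q>0$, define
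\[
 \cB_q(K_1,\ldots,K_k)=\min_{u_1,\ldots,u_n}\
 \sum_{m=1}^n\prod_{i=1}^k\int_{K_i}|\langle x,u_m\rangle|^q\dd x,
\]
where the minimum runs over all orthonormal bases of $\R^n$.

\begin{conjecture}[{Kalantzopoulos--Saroglou \cite[Section 5]{KS}}]
If $(K_1,\ldots,K_k)$ is $j$-polar, then
\begin{equation}\label{eq:conj}
 \cB_j(K_1,\ldots,K_k)\le\cB_j(B_j^n,\ldots,B_j^n)
 =n\Bigl(\int_{B_j^n}|x(1)|^j\dd x\Bigr)^k.
\end{equation}
\end{conjecture}

We summarize what is known. It is shown in \cite{KS} that the case $j=k=2$ of \eqref{eq:conj} agrees with \eqref{eq:ball}, and that \eqref{eq:conj} implies the volume bound
\begin{equation}\label{eq:volume}
 V(K_1)\cdots V(K_k)\le V(B_j^n)^k.
\end{equation}
For $j=2$, Nakamura and Tsuji \cite{NT} obtained a functional form of \eqref{eq:volume} with Gaussian extremizers, and Chen, Li, Xi and Xu \cite{CLXX} proved \eqref{eq:volume} itself. The results closest to ours are the following.

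\begin{theorem}[Kalantzopoulos--Saroglou \cite{KS}]\label{thm:KS}
Inequality \eqref{eq:volume} holds when $j=k$. If the bodies of a $j$-polar tuple are unconditional, then for all $q>-1$ and $1\le m\le n$,
\[
 \prod_{i=1}^k\int_{K_i}|x(m)|^q\dd x\le\Bigl(\int_{B_j^n}|x(m)|^q\dd x\Bigr)^k.
\]
In particular, \eqref{eq:conj} holds for unconditional bodies.
\end{theorem}

For $j=k$ we determine exactly which of these moment inequalities survive without unconditionality. The critical order is $k-2$, rather than the conjectured order $k$. The usual symmetrization can lower the moment of one body. We show that the other $k-2$ bodies not involved in it can be enlarged at no cost, and that their gain pays for the loss.

\begin{theorem}\label{thm:main}
Let $n\ge2$, $k\ge3$, $-1<q\le k-2$ and $1\le m\le n$. If $(K_1,\ldots,K_k)$ is $k$-polar, then
\begin{equation}\label{eq:main}
 \prod_{i=1}^k\int_{K_i}|x(m)|^q\dd x\le\Bigl(\int_{B_k^n}|x(m)|^q\dd x\Bigr)^k.
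\end{equation}
Equality holds if and only if there are positive diagonal matrices $D_i$ with
\begin{equation}\label{eq:extremal}
 K_i=D_iB_k^n\quad(1\le i\le k),\qquad D_1\cdots D_k=\mathrm{Id}.
\end{equation}
\end{theorem}

\begin{remark}
For $q=0$, Theorem~\ref{thm:main} supplies the equality cases of \eqref{eq:volume} for $j=k\ge3$. No smoothness or strict convexity is assumed.
\end{remark}

Beyond the critical order, neither a change of basis nor a larger constant saves the inequality.

\begin{theorem}\label{thm:counter}
Let $n\ge2$ and $3\le j\le k$. Suppose that $q>k-2$, or that $j$ is odd and $q>j-2$. Then $\cB_q$ is unbounded on $j$-polar tuples. The bodies can be taken to be parallelepipeds invariant under $n-2$ of the coordinate reflections.
\end{theorem}

\begin{corollary}\label{cor:false}
Let $3\le j\le k$, and suppose that $j$ is odd or $k\le j+1$. Then \eqref{eq:conj} fails in every dimension $n\ge2$, even if its right side is multiplied by an arbitrary constant.
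\end{corollary}

For the second moments of \eqref{eq:ball}, three bodies form the only exception.

\begin{corollary}\label{cor:second}
Let $n\ge2$ and $k\ge2$. The inequality
\[
 \cB_2(K_1,\ldots,K_k)\le\cB_2(B_k^n,\ldots,B_k^n)
\]
holds for all $k$-polar tuples if and only if $k\ne3$.
\end{corollary}

Theorem~\ref{thm:main} also has a functional form.

\begin{corollary}\label{cor:functional}
Let $n,k,q,m$ be as in Theorem~\ref{thm:main}, and let $\varrho:\R\to[0,\infty]$ be decreasing. If $f_1,\ldots,f_k:\R^n\to[0,\infty)$ are even and measurable and $\prod_if_i(x_i)\le\varrho(\cE_k(x_1,\ldots,x_k))$ everywhere, then
\[
 \prod_{i=1}^k\int_{\R^n}|x(m)|^qf_i(x)\dd x
 \le\Bigl(\int_{\R^n}|x(m)|^q\varrho(\|x\|_k^k)^{1/k}\dd x\Bigr)^k.
\]
\end{corollary}

The degree $j=2$ behaves differently. Here the conjecture is true for many bodies, and the basis need not be optimized.

\begin{theorem}\label{thm:two}
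For every $n\ge2$ there is $k_0(n)$ with the following property. If $k\ge k_0(n)$ and $(K_1,\ldots,K_k)$ is $2$-polar, then for every orthonormal basis $u_1,\ldots,u_n$,
\begin{equation}\label{eq:two}
 \sum_{m=1}^n\prod_{i=1}^k\int_{K_i}\langle x,u_m\rangle^2\dd x
 \le n\Bigl(\int_{B_2^n}x(1)^2\dd x\Bigr)^k.
\end{equation}
Equality holds if and only if $K_1=\cdots=K_k=B_2^n$.
\end{theorem}

We do not decide \eqref{eq:conj} for $j=2$ and $3\le k<k_0(n)$, or for even $j\ge4$ and $k\ge j+2$.

Section~\ref{sec:pre} fixes notation and lists the classical tools. Inequality \eqref{eq:main} is proved in Section~\ref{sec:ineq}, and its equality cases in Section~\ref{sec:equality}. Section~\ref{sec:counter} contains the counterexamples and the corollaries, and Section~\ref{sec:two} proves Theorem~\ref{thm:two}.

\section{Preliminaries}\label{sec:pre}

Our reference for convex bodies and mixed volumes is Schneider \cite{Schneider}. We write $h_K$ and $\rho_K$ for the support and radial functions of $K$, $V_{n-1}$ for $(n-1)$-dimensional volume, and $\sigma$ for the uniform probability measure on $\Sph^{n-1}$. The reflection that changes the sign of $x(l)$ is $R_l$. A body is \emph{unconditional} if it is invariant under every $R_l$.

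Fix $l$ and write points as $(t,y)$, where $t=x(l)$ and $y\in\R^{n-1}$ collects the other coordinates. The sections of $K$ are $K^t=\{y:(t,y)\in K\}$. If $K$ is origin-symmetric, then $K^{-t}=-K^t$. We use three operations:
\begin{align*}
 S_lK&=\{(\tfrac{t-t'}2,y):(t,y),(t',y)\in K\},\\
 F_lK&=\{(t,\tfrac{y+y'}2):(t,y),(-t,y')\in K\},\\
 H_lK&=\conv(K\cup R_lK).
\end{align*}
Thus $S_lK$ is the Steiner symmetral, and $(F_lK)^t=\frac12(K^t+K^{-t})$.

\begin{lemma}\label{lem:basic}
If $K$ is an origin-symmetric convex body, then $S_lK$, $F_lK$ and $H_lK$ are origin-symmetric convex bodies invariant under $R_l$. They are also invariant under every coordinate reflection that preserves $K$.
\end{lemma}

\begin{proof}
The first two sets are linear images of compact convex sets, and the third is the convex hull of a compact set. All three contain $K\cap R_lK$, so they have interior points. Exchanging the two points in the definitions of $S_lK$ and $F_lK$ shows invariance under $R_l$, which is clear for $H_lK$. Finally, all three operations commute with every change of signs of the coordinates.
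\end{proof}

We need the Pr\'ekopa--Leindler inequality together with its equality case.

\begin{theorem}[Pr\'ekopa \cite{Prekopa}, Leindler \cite{Leindler}, Dubuc \cite{Dubuc}]\label{thm:PL}
Let $0<\lambda<1$, and let $f,g,h:\R^d\to[0,\infty)$ be integrable with $h((1-\lambda)s+\lambda s')\ge f(s)^{1-\lambda}g(s')^\lambda$ for all $s,s'$. Then
\[
 \int h\ge\Bigl(\int f\Bigr)^{1-\lambda}\Bigl(\int g\Bigr)^\lambda.
\]
If both sides are equal and positive, then $f(s)=a\,h(s+\tau)$ almost everywhere, for some $a>0$ and $\tau\in\R^d$.
\end{theorem}

Section~\ref{sec:two} uses two further classical facts. Minkowski's first inequality says that convex bodies $C,D\subset\R^N$ satisfy
\begin{equation}\label{eq:minkowski}
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0^+}V(C+tD)\ge N\,V(C)^{1-1/N}V(D)^{1/N},
\end{equation}
with equality only if they are homothetic. The Aleksandrov--Fenchel inequality between the volume and the second intrinsic volume reads
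\begin{equation}\label{eq:AF}
 \Bigl(\frac{V(K)}{V(B_2^n)}\Bigr)^{2/n}
 \le\int_{\Sph^{n-1}}\Bigl(h_K^2-\frac{|\nabla_{\Sph}h_K|^2}{n-1}\Bigr)\dd\sigma,
\end{equation}
where $\nabla_{\Sph}$ is the spherical gradient.

\section{Proof of the sharp moment inequality}\label{sec:ineq}

In this section and the next, $n,k,q$ are as in Theorem~\ref{thm:main}. After permuting coordinates we may take $m=1$. Put
\[
 \mathrm d\mu=|x(1)|^q\dd x,\qquad B=B_k^n,\qquad q_+=\max\{q,0\}.
\]
Recall that $\cE_k(x_1,\ldots,x_k)=\sum_l\prod_ix_i(l)$ is linear in each argument.

The pairing of $S_l$ with $F_l$ in the next lemma goes back to Meyer and Pajor \cite{MP}, and was applied to many bodies in \cite[Section 3]{KS}. We add the enlargement of the remaining bodies.

\begin{lemma}\label{lem:polar}
If $(K_1,\ldots,K_k)$ is $k$-polar, then so is
\begin{equation}\label{eq:step}
 (S_lK_1,\ F_lK_2,\ H_lK_3,\ldots,H_lK_k).
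\end{equation}
\end{lemma}

\begin{proof}
Fix $x_i\in K_i$ for $i\ge3$. There are a number $\tau$ and a bilinear form $Q$ on $\R^{n-1}$ such that
\[
 \cE_k((t_1,y_1),(t_2,y_2),x_3,\ldots,x_k)=\tau t_1t_2+Q(y_1,y_2).
\]
If $(t,y),(t',y)\in K_1$ and $(s,z),(-s,z')\in K_2$, then
\[
 \tau ts+Q(y,z)\le1,\qquad -\tau t's+Q(y,z')\le1.
\]
Averaging shows that $(S_lK_1,F_lK_2,K_3,\ldots,K_k)$ is $k$-polar.

The value of $\cE_k$ does not change when $R_l$ is applied to two of its arguments, and $S_lK_1$ is invariant under $R_l$. Hence $\cE_k\le1$ remains true when each $x_i$, $i\ge3$, ranges over $K_i\cup R_lK_i$. By linearity in each argument, it remains true on the convex hulls.
\end{proof}

The operation $S_1$ can decrease $\mu$ by an arbitrarily large factor when $q>0$. The following estimate bounds this loss by the gain under $H_1$.

\begin{lemma}\label{lem:hull}
Let $K$ be an origin-symmetric convex body, and put $\gamma(K)=\mu(H_1K)/\mu(K)\ge1$. Then
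\begin{equation}\label{eq:hull}
 \mu(F_1K)\ge\mu(K),\qquad \mu(S_1K)\ge\gamma(K)^{-q_+}\mu(K).
\end{equation}
\end{lemma}

\begin{proof}
Write $t=x(1)$. The Brunn--Minkowski inequality gives $V_{n-1}((F_1K)^t)\ge V_{n-1}(K^t)$, and integration against $|t|^q$ proves the first claim. If $q\le0$, centering an interval does not decrease the integral of $|t|^q$ over it, which proves the second claim.

Let $q>0$. The bodies $K$, $S_1K$ and $H_1K$ have the same projection $\Omega$ onto $\R^{n-1}$. Over $y\in\Omega$, let $2a(y)$ be the length of the chord of $K$, and let $[-r(y),r(y)]$ be the chord of $H_1K$. Then
\[
 \mu(S_1K)=\frac2{q+1}\int_\Omega a^{q+1},\qquad
 \mu(H_1K)=\frac2{q+1}\int_\Omega r^{q+1}.
\]
By H\"older's inequality,
\begin{equation}\label{eq:holder}
 \mu(S_1K)^{\frac1{q+1}}\mu(H_1K)^{\frac q{q+1}}
 \ge\frac2{q+1}\int_\Omega a\,r^q=\frac1{q+1}\int_Kr(y)^q\dd t\dd y.
\end{equation}

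We claim that for every $s>0$,
\begin{equation}\label{eq:layer}
 V(K\cap\{r(y)\ge s\})\ge V(K\cap\{|t|>s\})+2s\,V_{n-1}(K^s).
\end{equation}
If $K^s$ is empty, the right side is zero. Otherwise consider
\[
 C_s=\conv\bigl((\{s\}\times K^s)\cup(\{-s\}\times K^{-s})\bigr)\subset K\cap\{|t|\le s\}.
\]
Each section of $C_s$ at a height $|t|\le s$ is a Minkowski convex combination of $K^s$ and $-K^s$. The Brunn--Minkowski inequality therefore gives $V(C_s)\ge2sV_{n-1}(K^s)$. Both $\{s\}\times K^s$ and $\{s\}\times K^{-s}$ lie in $H_1K$. Hence $r\ge s$ on $\conv(K^s\cup K^{-s})$, which is the projection of $C_s$. Also $r(y)\ge|t|$ on $K$. So the set on the left of \eqref{eq:layer} contains the disjoint sets $C_s$ and $K\cap\{|t|>s\}$, and the claim follows.

Multiply \eqref{eq:layer} by $qs^{q-1}$ and integrate over $s>0$. This yields
\[
 \int_Kr(y)^q\dd t\dd y\ge\mu(K)+2q\int_0^\infty s^qV_{n-1}(K^s)\dd s=(q+1)\mu(K).
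\]
Together with \eqref{eq:holder}, we obtain $\mu(S_1K)\mu(H_1K)^q\ge\mu(K)^{q+1}$.
\end{proof}

Once a body is symmetric in the weighted coordinate, the other directions cause no loss.

\begin{lemma}\label{lem:other}
Let $K$ be an origin-symmetric convex body with $R_1K=K$, and let $l\ge2$. Then $\mu(S_lK)=\mu(K)$ and $\mu(F_lK)\ge\mu(K)$.
\end{lemma}

\begin{proof}
The density of $\mu$ is constant on lines parallel to the $l$th axis, which gives the equality.

For the inequality, fix $t=x(l)$ with $K^t\ne\emptyset$, and let $M=\frac12(K^t+K^{-t})$. Write points of these sections as $(x(1),z)$ with $z\in\R^{n-2}$. All three sections are convex and symmetric in $x(1)$. If $(e^s,z)\in K^t$ and $(e^{s'},z')\in K^{-t}$, then their midpoint lies in $M$. Since $0<e^{(s+s')/2}\le(e^s+e^{s'})/2$, we also have
\[
 \bigl(e^{(s+s')/2},\tfrac{z+z'}2\bigr)\in M.
\]
Apply Theorem~\ref{thm:PL} with $\lambda=\frac12$ to the functions $(s,z)\mapsto e^{(q+1)s}\mathbf 1_A(e^s,z)$ for $A=K^t,K^{-t},M$. As $K^{-t}=-K^t$, it gives
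\[
 \int_M|x(1)|^q\ge\int_{K^t}|x(1)|^q.
\]
Integration in $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:main}]
Set $\gamma_i=\gamma(K_i)$ and relabel the bodies so that $\gamma_1\le\cdots\le\gamma_k$. Let $(L_1,\ldots,L_k)$ be the tuple \eqref{eq:step} with $l=1$. By Lemma~\ref{lem:hull},
\begin{equation}\label{eq:gain}
 \prod_{i=1}^k\frac{\mu(L_i)}{\mu(K_i)}
 \ge\frac{\gamma_3\cdots\gamma_k}{\gamma_1^{q_+}}
 \ge\gamma_1^{k-2-q_+}\ge1.
\end{equation}
Now apply \eqref{eq:step} successively with $l=2,\ldots,n$. By Lemmas~\ref{lem:basic}, \ref{lem:polar} and~\ref{lem:other}, we reach a $k$-polar tuple of unconditional bodies without decreasing the product of the measures. For this tuple \eqref{eq:main} holds by Theorem~\ref{thm:KS}.
\end{proof}

\section{Equality for arbitrary convex bodies}\label{sec:equality}

Call a $k$-polar tuple \emph{extremal} if it gives equality in \eqref{eq:main}. We apply Dubuc's theorem in logarithmic coordinates, as was done for the logarithmic Brunn--Minkowski inequality in \cite{Saroglou,Lu}.

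\begin{lemma}\label{lem:symmetric}
An extremal tuple whose bodies are all invariant under $R_1$ has the form \eqref{eq:extremal}.
\end{lemma}

\begin{proof}
Suppose that $R_lK_i\ne K_i$ for some $i$ and some $l\ge2$. Since $k\ge3$, we may relabel so that $i=3$. Then $\mu(H_lK_3)>\mu(K_3)$. By Lemmas~\ref{lem:polar} and~\ref{lem:other}, the tuple \eqref{eq:step} violates \eqref{eq:main}. Hence all the bodies are unconditional.

For an unconditional convex body $K$, let
\[
 \Lambda(K)=\{s\in\R^n:(e^{s(1)},\ldots,e^{s(n)})\in K\}.
\]
This set is closed, and it is convex by the arithmetic--geometric mean inequality. Put $\beta=(q+1,1,\ldots,1)$ and $\mathrm d\nu=e^{\langle\beta,s\rangle}\dd s$, so that $\mu(K)=2^n\nu(\Lambda(K))$. With $Y=\frac1{k-1}\sum_{i\ge2}\Lambda(K_i)$, polarity gives
\[
 \tfrac1k\Lambda(K_1)+\tfrac{k-1}kY\subset\Lambda(B).
\]
Repeated use of Theorem~\ref{thm:PL}, for indicator functions multiplied by $e^{\langle\beta,s\rangle}$, yields
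\[
 \nu(\Lambda(B))^k\ge\nu(\Lambda(K_1))\,\nu(Y)^{k-1}\ge\prod_{i=1}^k\nu(\Lambda(K_i)).
\]
The outer terms are equal. By the equality statement of Theorem~\ref{thm:PL}, $\Lambda(K_1)$ is a translate of $\Lambda(B)$ up to a null set. Both sets are closed and convex with interior points, so they are exact translates. Thus $K_1=D_1B$ for a positive diagonal matrix $D_1$, and likewise $K_i=D_iB$ for every $i$.

Let $d_1,\ldots,d_n$ be the diagonal entries of $D_1\cdots D_k$. Testing polarity on the $l$th axis gives $d_l\le1$. Extremality gives $\prod_ld_l^{\beta(l)}=1$. All $\beta(l)$ are positive, so every $d_l$ equals $1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
A tuple of the form \eqref{eq:extremal} is $k$-polar by H\"older's inequality, and it is extremal by a change of variables.

Conversely, let $(K_1,\ldots,K_k)$ be extremal, labeled so that $\gamma_1\le\cdots\le\gamma_k$. By Lemma~\ref{lem:symmetric}, it suffices to prove that $H_1K_i=K_i$ for all $i$. The tuple $(L_1,\ldots,L_k)$ satisfies \eqref{eq:main}, so it is extremal and every inequality in \eqref{eq:gain} is an equality. In particular, $\gamma_1=\cdots=\gamma_k$. If $q<k-2$, their common value is $1$, and we are done.

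Let $q=k-2$. Since the $\gamma_i$ coincide, the preceding argument applies to every labeling. Fix one of the bodies and call it $K$. Placing $K$ first shows that equality holds in the second inequality of \eqref{eq:hull}, and hence in \eqref{eq:holder}. So $r=\kappa a$ almost everywhere on $\Omega$, for a constant $\kappa$. Both functions are concave, so this holds throughout the interior of $\Omega$.

Placing $K$ third, and applying Lemma~\ref{lem:symmetric} to $(L_1,\ldots,L_k)$, shows that $H_1K$ is a linear image of $B$. It is therefore strictly convex. Its boundary point $(r(0),0)$ is extreme, so it belongs to $K\cup R_1K$. By origin symmetry both points $(\pm r(0),0)$ belong to $K$. Hence $a(0)=r(0)$ and $\kappa=1$. It follows that $V(H_1K)=V(K)$, and so $H_1K=K$.
\end{proof}

\section{Counterexamples and consequences}\label{sec:counter}

We first record a lower bound. Let $q>0$, and let $P=\sum_{i=1}^n[-b_i,b_i]$ be a parallelepiped. For real $\alpha,\eta$ we have $\int_{-1}^1|\alpha s+\eta|^q\dd s\ge2|\alpha|^q/(q+1)$. Integrating first along $b_1$ therefore gives
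\begin{equation}\label{eq:edge}
 \int_P|\langle x,u\rangle|^q\dd x\ge\frac{V(P)}{q+1}\,|\langle b_1,u\rangle|^q.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $e_1,\ldots,e_n$ be the standard basis and let $T\ge1$. Put $Z=\sum_{l\ge3}[-e_l,e_l]$, with $Z=\{0\}$ if $n=2$. The constants $c,C>0$ below are independent of $T$. By homogeneity, it suffices to find tuples on which $\cE_j\le C$ while $\cB_q\to\infty$ as $T\to\infty$.

\emph{Case 1: $q>k-2$.} Put $v=e_1+2e_2$ and $w=2^{j-1}e_1-e_2$, and let
\begin{align*}
 K_1=\cdots=K_{k-1}&=[-v,v]+T^{-1}[-e_2,e_2]+Z,\\
 K_k&=T[-w,w]+[-e_2,e_2]+Z.
\end{align*}
The first $k-1$ bodies are bounded uniformly in $T$. Hence the terms of $\cE_j$ with $k\notin I$ are bounded, and so are the contributions of $[-e_2,e_2]+Z\subset K_k$.

It remains to estimate the contribution of $T[-w,w]$ when $I=J\cup\{k\}$ and $|J|=j-1$. For $i\in J$, write $x_i(1)=s_i$ and $x_i(2)=2s_i+t_i$, with $|s_i|\le1$ and $|t_i|\le1/T$. The leading terms cancel, and
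\[
 T\Bigl|\sum_lw(l)\prod_{i\in J}x_i(l)\Bigr|
 =T\Bigl|\prod_{i\in J}(2s_i)-\prod_{i\in J}(2s_i+t_i)\Bigr|\le C.
\]
Thus $\cE_j\le C$.

Since $j\ge3$, every orthonormal basis satisfies
\[
 \sum_m\langle v,u_m\rangle\langle w,u_m\rangle=\langle v,w\rangle=2^{j-1}-2\ge2.
\]
So for some $m$ both $|\langle v,u_m\rangle|\ge2/(n|w|)$ and $|\langle w,u_m\rangle|\ge2/(n|v|)$. We have $V(K_1)=2^n/T$ and $V(K_k)=2^{n+j-1}T$. Keeping only this index $m$ and using \eqref{eq:edge}, we find
\[
 \cB_q(K_1,\ldots,K_k)\ge c\,T^{-(k-1)}T^{q+1}=c\,T^{q+2-k}\longrightarrow\infty.
\]

\emph{Case 2: $j$ is odd and $q>j-2$.} Put $v=e_1-e_2$, and let every $K_i$ be
\[
 T[-v,v]+T^{1-j}[-e_2,e_2]+Z.
\]
Write $x_i(1)=s_i$ and $x_i(2)=t_i-s_i$, with $|s_i|\le T$ and $|t_i|\le T^{1-j}$. For $|I|=j$, expand
\[
 \prod_{i\in I}s_i+\prod_{i\in I}(t_i-s_i).
\]
The two terms without any $t_i$ cancel because $j$ is odd, and each remaining term has absolute value at most $1$. Hence $\cE_j\le C$. The bodies have volume $2^nT^{2-j}$, and every orthonormal basis contains a vector with $\langle v,u_m\rangle^2\ge2/n$. By \eqref{eq:edge}, $\cB_q\ge c\,T^{k(q+2-j)}\to\infty$.

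In both cases the bodies are invariant under $R_3,\ldots,R_n$.
\end{proof}

The volume products of these examples tend to zero, so they do not contradict \eqref{eq:volume}.

\begin{proof}[Proofs of Corollaries~\ref{cor:false}, \ref{cor:second} and~\ref{cor:functional}]
Corollary~\ref{cor:false} is the case $q=j$ of Theorem~\ref{thm:counter}.

The second moment of $B_k^n$ is the same in all directions. Thus Corollary~\ref{cor:second} for $k\ge4$ follows by summing \eqref{eq:main} with $q=2$ over $m$. The failure for $k=3$ is the case $j=k=3$, $q=2$ of Theorem~\ref{thm:counter}. For $k=2$ the inequality is equivalent to \eqref{eq:ball} by \cite[Section 5]{KS}, and so it holds by \cite{BPS}.

For Corollary~\ref{cor:functional} we use \cite[Proposition 4.1]{KS}. It states the following. Let $\mu$ be a Borel measure that is homogeneous of positive degree, and suppose that $\prod_i\mu(K_i)\le\mu(B_k^n)^k$ for all $k$-polar tuples. Then
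\[
 \prod_i\int f_i\dd\mu\le\Bigl(\int\varrho(\|x\|_k^k)^{1/k}\dd\mu\Bigr)^k
\]
for all $f_i$ and $\varrho$ as in the corollary. The measure $|x(m)|^q\dd x$ is homogeneous of degree $n+q>0$, and Theorem~\ref{thm:main} verifies the hypothesis.
\end{proof}

\section{Many bodies in degree two}\label{sec:two}

In this section $B=B_2^n$, $N=n+2$ and $\varepsilon=1/(k-1)$. The constants $c,C,c_1,C_1>0$ depend only on $n$, and the basis $u_1,\ldots,u_n$ is fixed. Let $\mathrm d\sigma_m=n\langle\theta,u_m\rangle^2\dd\sigma$. These are probability measures with $\sum_m\sigma_m=n\sigma$. For an origin-symmetric convex body $K$, put
\begin{align*}
 M_m(K)&=\frac{\int_K\langle x,u_m\rangle^2\dd x}{\int_B\langle x,u_m\rangle^2\dd x}
 =\int\rho_K^N\dd\sigma_m,\\
 \Delta_m(K)&=N\int(h_K-1)\dd\sigma_m-\log M_m(K),\\
 d(K)&=\int\bigl((h_K-1)^2+|\nabla_{\Sph}h_K|^2\bigr)\dd\sigma.
\end{align*}

The first lemma is a weighted Urysohn inequality. Its proof uses the standard device of representing a weight by extra dimensions.

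\begin{lemma}\label{lem:urysohn}
We have $\Delta_m(K)\ge0$, with equality only for $K=B$.
\end{lemma}

\begin{proof}
Define the convex body
\[
 \widetilde K=\{(x,z)\in K\times\R^2:|z|\le\langle x,u_m\rangle\}\subset\R^N.
\]
Then $V(\widetilde K)/V(\widetilde B)=M_m(K)$. For $t>0$, the sum $\widetilde B+t\widetilde K$ is contained in the body associated with $B+tK$. Also $\rho_{B+tK}\le1+th_K$. Hence
\[
 \frac{V(\widetilde B+t\widetilde K)}{V(\widetilde B)}\le\int(1+th_K)^N\dd\sigma_m.
\]
Differentiating at $0$ and using \eqref{eq:minkowski} gives $\int h_K\dd\sigma_m\ge r$, where $r=M_m(K)^{1/N}$. Therefore $\Delta_m(K)\ge N(r-1-\log r)\ge0$.

If equality holds, then $r=1$ and $\widetilde K$ is a translate of $\widetilde B$. So $K\cap\{\langle x,u_m\rangle\ge0\}$ is a translate of the corresponding half of $B$. Its base $K\cap u_m^\perp$ is origin-symmetric, so the translation is zero.
\end{proof}

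\begin{lemma}\label{lem:near}
If $\delta>0$ is small enough in terms of $n$ and $\|h_K-1\|_\infty\le\delta$, then
\[
 d(K)\le C\delta,\qquad \sum_{m=1}^n\Delta_m(K)\ge c\,d(K).
\]
\end{lemma}

\begin{proof}
Write $h=h_K$ and $\rho=\rho_K$, so that $1-\delta\le\rho\le h\le1+\delta$. Integrals and variances are taken with respect to $\sigma$. Put
\[
 v=\Bigl(\int\rho^n\Bigr)^{1/n},\qquad U=\int(h-1)-\log v,\qquad A=\int(h-1)^2.
\]
Then $U\le3\delta$. Inequality \eqref{eq:santalo} says that $v^n\int h^{-n}\le1$. Expanding $\log\int h^{-n}$ to second order gives
\[
 U\ge\tfrac12A+\tfrac n2\Var h-C\delta A.
\]
Since $A\ge\Var h$, it follows that
\[
 A\le3U,\qquad \Var h\le\Bigl(\frac2{n+1}+C\delta\Bigr)U.
\]
By \eqref{eq:AF} and $v^2\ge1+2\log v$, we have $\int|\nabla_{\Sph}h|^2\le(n-1)(2U+A)$. Hence $d(K)\le CU$, which proves the first claim.

For $p\in\{n,N\}$, a second expansion gives
\begin{equation}\label{eq:cumulant}
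 \frac1p\log\int\rho^p=\int\log\rho+\Bigl(\frac p2+O(\delta)\Bigr)\Var\rho.
\end{equation}
With $p=n$ and $\log\rho\le\rho-1$, this yields $\int(h-\rho)\le U+C\Var\rho$. Consequently $\int(h-\rho)^2\le2\delta(U+C\Var\rho)$. The triangle inequality for standard deviations now shows that
\[
 \Var\rho\le\Bigl(\frac2{n+1}+C\sqrt\delta\Bigr)U.
\]
Finally, $\sum_m\log M_m(K)\le n\log\int\rho^N$ by concavity of the logarithm. Comparing the two cases of \eqref{eq:cumulant}, we obtain
\[
 \frac1{nN}\sum_m\Delta_m(K)\ge U-(1+C\delta)\Var\rho\ge\frac U4.
\]
Together with $d(K)\le CU$, this proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We must show that $\sum_m\prod_iM_m(K_i)\le n$, with strict inequality unless all the bodies equal $B$. Throughout, $k$ is large in terms of $n$.

\emph{Step 1: exclusion of very long bodies.} Let $r_i=\max_{x\in K_i}|x|$ and $r=\max_ir_i$, and suppose that $r>k^{2n+8}$. Setting all but two arguments of $\cE_2$ equal to zero gives
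\begin{equation}\label{eq:pair}
 |\langle x,y\rangle|\le k^2/2\qquad(x\in K_i,\ y\in K_{i'},\ i\ne i').
\end{equation}
At most $n$ bodies have $r_i>2k\sqrt n$. Otherwise \eqref{eq:pair} would produce $n+1$ unit vectors whose pairwise inner products are at most $1/(8n)$ in absolute value. Their Gram matrix would be strictly diagonally dominant, hence invertible, which is impossible in $\R^n$.

Each of the other bodies lies in a slab of width $k^2/r$, again by \eqref{eq:pair}. It therefore satisfies $M_m(K_i)\le Ck^{n+3}/r$. Use this bound for $k-n$ bodies, and the bound $M_m(K_i)\le r^N$ for the remaining $n$. For $k\ge2n(n+3)$ we get
\[
 \prod_iM_m(K_i)\le(Ck^{n+3})^k\,r^{n(n+3)-k}\le(C/k)^k<1.
\]
So we may assume that $r\le k^{2n+8}$.

\emph{Step 2: separation of the bodies.} For $\theta\in\Sph^{n-1}$, define
\[
 G_K(\theta)=\max_{x\in K}\Bigl(\langle x,\theta\rangle-1-\frac\varepsilon2|x-\theta|^2\Bigr).
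\]
If $x_i=\theta+z_i$, then
\[
 \cE_2(x_1,\ldots,x_k)=1+\frac2k\sum_i\langle z_i,\theta\rangle
 +\frac{|\sum_iz_i|^2-\sum_i|z_i|^2}{k(k-1)}.
\]
Polarity thus implies $\sum_iG_{K_i}\le0$. Hence
\begin{equation}\label{eq:separate}
 \log\prod_iM_m(K_i)\le\sum_i\Phi_m(K_i),
\end{equation}
where $\Phi_m(K)=\log M_m(K)-N\int G_K\dd\sigma_m$. For almost every $\theta$ we may choose $x=h_K(\theta)\theta+\nabla_{\Sph}h_K(\theta)$ in the definition of $G_K$. Since $\sigma_m\le n\sigma$, this gives
\begin{equation}\label{eq:Phi}
 \Phi_m(K)\le-\Delta_m(K)+\tfrac12nN\varepsilon\,d(K).
\end{equation}

\emph{Step 3: bodies far from the ball.} Fix $\delta>0$. We claim that, for $k$ large in terms of $n$ and $\delta$,
\begin{equation}\label{eq:far}
 \Phi_m(K_i)<0\quad\text{whenever}\quad\|h_{K_i}-1\|_\infty\ge\delta.
\end{equation}
Choose a unit vector $e$ with $r_ie\in K_i$, and put $s=\min\{r_i,\sqrt k\}$. Testing with $x=\pm se$ gives $G_{K_i}(\theta)\ge s|\langle e,\theta\rangle|-4$. Hence
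\[
 \Phi_m(K_i)\le N(\log r_i+4-cs).
\]
There is $r_*$, depending only on $n$, such that the right side is negative for $r_*\le r_i\le k^{2n+8}$ and large $k$.

For $r_i\le r_*$, consider the origin-symmetric compact convex subsets of $r_*B$ at Hausdorff distance at least $\delta$ from $B$. They form a compact family. On it $\Delta_m$ is continuous with values in $(0,\infty]$, by Lemma~\ref{lem:urysohn}. So $\Delta_m$ has a positive lower bound there, which by rotation invariance does not depend on $u_m$. Since $d(K_i)\le(r_*+1)^2$, inequality \eqref{eq:Phi} proves \eqref{eq:far} for large $k$.

\emph{Step 4: conclusion.} Let $J=\{i:\|h_{K_i}-1\|_\infty<\delta\}$ and
\[
 E=\tfrac12nN\varepsilon\sum_{i\in J}d(K_i).
\]
By Lemma~\ref{lem:near}, $E\le C_1\delta$, and some index $m$ satisfies $\sum_{i\in J}\Delta_m(K_i)\ge c_1kE$. For the other indices this sum is nonnegative. Combining \eqref{eq:separate}, \eqref{eq:Phi} and \eqref{eq:far}, we get
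\[
 \sum_m\prod_iM_m(K_i)\le\psi(E):=(n-1)e^E+e^{(1-c_1k)E}.
\]
This inequality is strict if some index lies outside $J$.

Choose $\delta$ so small that Lemma~\ref{lem:near} applies and $(n-1)e^{C_1\delta}<n$. For large $k$ we then have $\psi(C_1\delta)<n$. Since $\psi$ is convex and $\psi(0)=n$, it follows that $\psi<n$ on $(0,C_1\delta]$. This proves \eqref{eq:two}. Equality forces $J=\{1,\ldots,k\}$ and $E=0$, so every $K_i$ equals $B$. The converse is immediate.
\end{proof}

\end{document}
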